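\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib,mdframed}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\la}{\mathsf a}
\newcommand{\ld}{\mathsf d}
\newcommand{\lr}{\mathsf r}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\title{Asymptotic normality and valid confidence intervals for multiple imputation by chained predictive mean matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For numeric data, the R package \texttt{mice} by default cycles through the incomplete variables and imputes each by predictive mean matching (PMM). The sampling distribution of the resulting estimators has been unknown, because values copied at one step determine both the regression and the matches at the next. We prove a central limit theorem for this algorithm, with any fixed number of incomplete variables, iterations, and imputations, and a donor pool of fixed size at least two. The coefficients are fitted to the same data and are not rounded. The conditions concern smoothness, overlap, and nondegeneracy of a nonmonotone chain. They do not include missingness at random, correct specification, compatibility, or congeniality. The limiting variance is given by a backward recursion that extends the Robins--Wang formula. Donor reuse contributes only through the between-imputation variance, so its effect is divided by the number of imputations. We also show that re-imputing a fixed number of random half-samples gives Student $t$ intervals with asymptotically exact coverage of the estimator's limiting target.
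\end{abstract}

\section{Introduction}

Multiple imputation (MI) is one of the most common ways to analyze incomplete medical and survey data \citep{rubin}. Standard errors usually come from Rubin's rules (RR), which can fail when imputation and analysis are uncongenial \citep{meng}. For parametric imputation, \citet{rw}, hereafter RW, found the repeated-sampling distribution of the MI estimator without assuming congeniality or correct models. Much applied work lies outside that theory. By default, \texttt{mice} \citep{mice} imputes each numeric variable by predictive mean matching (PMM; \citealp{little}), using the current values of the other variables as predictors, and repeats this cycle five times.

\citet{yu} recently proposed an approximate RW variance for one PMM variable. They leave open a justification for fitted matching coefficients, the treatment of general chains, and the dependence created by donor reuse across several variables. All three require knowing the distribution of the estimator that \texttt{mice} computes.

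Two lines of work come closest. The first treats a single matching step. \citet{ai06} obtained the limit distribution of matching estimators with a fixed number of matches, and \citet{ai16} allowed an estimated score by combining a correct model with a rounded estimator. \citet{yk} adapted this approach to PMM for one variable missing at random. Later results allow a growing number of matches \citep{hehan} and quantile effects \citep{galvao}. The second line treats chains without matching. \citet{liu} and \citet{zhu} studied convergence of parametric chains. \citet{zou} proved convergence of a nonparametric chain at the population level and named sampling behavior as the next problem. We know of no limit distribution for a chain of matching steps.

There are two obstacles. First, after one step the completed records are dependent, so the next step does not match independent observations. Second, neighboring predictions are about $1/n$ apart, while fitted coefficients vary by $n^{-1/2}$. Ordinary estimation error therefore changes almost every match, and the estimator cannot be linearized in the coefficients in the usual way.

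We overcome both obstacles and obtain the limit distribution (Theorem~\ref{main}) and valid confidence intervals (Theorem~\ref{half}). For the first, we trace each imputed value back through its donors and show that these lineages behave locally like a Poisson process. For the second, we show that the random donor choices at one step perturb the next regression enough to make the next matching error asymptotically independent of everything before it.

Section~\ref{setup} defines the algorithm and its target. Section~\ref{limit} gives the conditions and the limit distribution, Section~\ref{impl} gives the intervals, and Section~\ref{disc} discusses limitations. Proofs are in the appendices.

\section{Estimation with chained PMM imputations}\label{setup}

\subsection{Data structure and notation}
The observed records $O_1,\ldots,O_n$ are independent and identically distributed. Each subject has fully observed covariates $X\in\mathbb R^2$ and $V$, and incomplete variables $Y_1,\ldots,Y_R$, $R\ge2$, with observation indicators $\delta_1,\ldots,\delta_R$. The covariate $X$ is continuous. The vector $V$, which may be empty, and the $Y_r$ may be continuous, discrete, or mixed. A completed record $z$ consists of $X$, $V$, the indicators, and an observed or imputed value of every $Y_r$.

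The algorithm makes $S$ steps, a fixed multiple of $R$. Step $s$ updates variable $r(s)$, cycling through $1,\ldots,R$; we set $r(0)=R$. Within step $s$ we abbreviate
\[
\delta=\delta_{r(s)},\qquad y=Y_{r(s)},\qquad x=(1,X^\top,V^\top,Y_{-r(s)}^\top)^\top .
\]
Records with $\delta=1$ are donors and the others are recipients. We write $z[y']$ for $z$ with $y$ replaced by $y'$.

\subsection{Point estimation}
Each missing value is first filled by an independent uniform draw from the observed values of its variable. Step $s$ then does the following.
\begin{enumerate}
\item Regress $y$ on $x$ among donors by least squares, giving $\hat\theta_s$.
\item Draw $\tilde\sigma^2$ as the residual sum of squares divided by a chi-squared variable with the residual degrees of freedom. Draw $\tilde\theta_s\sim N\{\hat\theta_s,\tilde\sigma^2(\sum_j\delta_jx_jx_j^\top)^{-1}\}$.
\item For each recipient $i$, choose uniformly among the $k$ donors $j$ that minimize $|\tilde\theta_s^\top x_i-\hat\theta_s^\top x_j|$, and copy the chosen value.
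\end{enumerate}
Apart from numerical safeguards, this is the default PMM procedure of \texttt{mice}, where $k=5$. Let $\hat Q_s$ be the empirical distribution of the completed records after step $s$. The analysis solves $\hat Q_SU(\cdot\,;\beta)=0$ for an estimating function $U$. Independent runs give $\hat\beta^{(1)},\ldots,\hat\beta^{(m)}$, whose average is $\hat\beta$. Both $k$ and $m$ are fixed.

\subsection{The limiting target}
Let $Y_1^0,\ldots,Y_R^0$ be independent of each other and of $O$, with $Y_r^0$ distributed as $Y_r$ given $\delta_r=1$. Let $Z^0$ be $O$ completed with these values, and let $Q_0$ be its law. Write $E_s$ for expectation under $Q_s$, and define recursively
\[
H_s=E_{s-1}(\delta xx^\top),\qquad \theta_s=H_s^{-1}E_{s-1}(\delta xy),\qquad a_s(z)=\theta_s^\top x .
\]
Let $\sigma_s^2$ be the residual variance among donors, and let $v_s\in\mathbb R^2$ be the coefficient of $X$ in $\theta_s$. Under $Q_{s-1}$, let $q_s$ and $\bar q_s$ be the subdensities of $a_s$ on $\{\delta=1\}$ and $\{\delta=0\}$, and put $\rho_s=\bar q_s/q_s$. Let $G_s(\cdot\mid t)$ be the law of $y$ among donors with $a_s=t$. The law $Q_s$ is obtained from $Q_{s-1}$ by giving each recipient a new value drawn from $G_s\{\cdot\mid a_s(z)\}$.

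The target $\beta^\ast$ solves $E_SU(Z;\beta^\ast)=0$. As in \citet{rw} and \citet{yu}, it is the limit of the estimator and need not equal the complete-data parameter.

\section{Variance of the MI estimator}\label{limit}

\subsection{Conditions}
The following are assumed for all $1\le s\le S$.
\begin{enumerate}
\item[(C1)] $E\exp(|O|^{c})<\infty$ for some $c>0$. Given the rest of $O$, $X$ has a positive density whose logarithm is twice continuously differentiable, with first and second derivatives bounded by a polynomial in $|O|$.
\item[(C2)] $H_s$ is nonsingular and $\rho_s$ is bounded.
\item[(C3)] The vectors $v_1,\ldots,v_S$ are pairwise linearly independent.
\item[(C4)] $k\ge2$, $P(\delta_{r(s-1)}=0,\ \delta_{r(s)}=1)>0$, and the coefficient of $Y_{r(s-1)}$ in $\theta_s$ is nonzero.
\item[(C5)] $U(z;\beta^\ast)$ is twice continuously differentiable in $X$, and $U$ is twice continuously differentiable in $\beta$ near $\beta^\ast$. The function and these derivatives are bounded by a polynomial in $|z|$. The matrix $\tau=-E_S\,\partial_\beta U(Z;\beta^\ast)$ is nonsingular, and $\hat\beta^{(p)}$ is the root nearest $\beta^\ast$.
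\end{enumerate}
No model is assumed correct, and the data need not be missing at random. Condition (C2) is an overlap condition. Condition (C3) excludes exact proportionality between coefficients at different steps. Condition (C4) makes the chain nonmonotone: each step changes the next regression. Condition (C5) requires no continuity in the imputed variables, so it allows eligibility criteria based on them. Appendix~\ref{example} gives a sufficient condition for overlap and a Gaussian family satisfying (C1)--(C4) for any given number of iterations.

\subsection{RW components for the chain}
Start from $f_S=U(\cdot\,;\beta^\ast)$ and work backward. Given $f_s$, define
\begin{align*}
g_s(z,t)&=\int f_s(z[y])\,G_s(dy\mid t),\qquad \epsilon_s(z,t,y)=f_s(z[y])-g_s(z,t),\\
c_s(t,y)&=\rho_s(t)\,E_{s-1}\{\epsilon_s(Z,t,y)\mid\delta=0,\ a_s=t\},\\
\cL_s(z)&=\delta\{f_s(z)+c_s(a_s,y)\}+(1-\delta)g_s(z,a_s).
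\end{align*}
Here $g_s$ is a recipient's expected score, and $c_s$ is the expected effect of a donor's value on the records that copy it. The regression enters through
\begin{align*}
d_s(z)&=\delta H_s^{-1}x(y-a_s),\qquad
\lambda_s=E_{s-1}\{(1-\delta)\,\partial_tg_s(Z,a_s)\,x^\top\},\\
\kappa_s&=\lambda_s+E_{s-1}\{\delta\,\partial_tc_s(a_s,y)\,x^\top\}.
\end{align*}
The recursion is
\begin{equation}\label{recursion}
f_{s-1}=\cL_s+\kappa_sd_s .
\end{equation}
It ends with the influence function
\[
\varphi(O)=E\{f_0(Z^0)\mid O\}+\sum_{r=1}^R\frac{\delta_r}{P(\delta_r=1)}\,E\{f_0(Z^0)\mid Y_r^0=y\}\big|_{y=Y_r}.
\]
Put $\Delta=E(\varphi^{\otimes2})$, where $b^{\otimes2}=bb^\top$. Evaluating $\epsilon_s$ at $(Z,a_s,y)$ and $c_s$ at $(a_s,y)$, put
\begin{equation}\label{Sigma}
\Sigma_k=E\Var\{f_0(Z^0)\mid O\}+\sum_{s=1}^S\Bigl[\sigma_s^2\lambda_sH_s^{-1}\lambda_s^\top+E_s\{(1-\delta)\epsilon_s^{\otimes2}\}+\frac1{2k}E_{s-1}(\delta c_s^{\otimes2})\Bigr].
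\end{equation}
The four terms come from the initial fill, the coefficient draws, the choice of donors, and the irregular spacing of donor predictions. The factor $1/(2k)$ is the one found for a single step by \citet{ai06}.

\subsection{Limit distribution}
\begin{theorem}\label{main}
Under (C1)--(C5), $E\varphi=0$ and, for $p=1,\ldots,m$,
\[
\sqrt n(\hat\beta^{(p)}-\beta^\ast)=\tau^{-1}\Bigl\{\frac1{\sqrt n}\sum_{i=1}^n\varphi(O_i)+\xi_n^{(p)}\Bigr\}+o_p(1).
\]
Given the data, the $\xi_n^{(p)}$ are independent and identically distributed, and their conditional law converges weakly in probability to $N(0,\Sigma_k)$. Consequently,
\[
\sqrt n(\hat\beta-\beta^\ast)\Rightarrow N(0,\Gamma),\qquad
\Gamma=\tau^{-1}\bigl(\Delta+\Sigma_k/m\bigr)(\tau^{-1})^\top .
\]
\end{theorem}

Neither $\beta^\ast$ nor $\Delta$ depends on $k$. When one variable is imputed from complete predictors, every imputation uses the same donor predictions, and so shares their spacing. In a chain satisfying (C4), the spacing is in effect redrawn in each imputation. Increasing $m$ then removes its contribution without enlarging the donor pool.

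\begin{corollary}\label{rr}
Suppose also that $m\ge2$ and that $n$ times the average within-imputation variance converges in probability to a matrix $W$ not depending on $k$. Then $n\widehat V_{\mathrm{RR}}$ converges in distribution, and the mean of its limit exceeds $\Gamma$ by
\[
W+\tau^{-1}(\Sigma_k-\Delta)(\tau^{-1})^\top .
\]
For any contrast to which the last term of \eqref{Sigma} contributes, this discrepancy is strictly decreasing in $k$, and so vanishes for at most one pool size.
\end{corollary}

\section{Implementation}\label{impl}
The functions in \eqref{recursion} need not be estimated. The following procedure uses only the output of the imputation and analysis software.

\begin{mdframed}
\textbf{Algorithm 1: Half-sample intervals for chained PMM}

\noindent\textbf{Input:} The data, the imputation settings, and a number $B\ge1$ of splits.

\noindent\textbf{Step 1 (Estimate).} Compute $\hat\beta$ from the full sample.

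\noindent\textbf{Step 2 (Split).} Independently for $l=1,\ldots,B$, divide the incomplete records at random into groups of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Impute and analyze each group separately, with the same settings. Let $D_l$ be half the difference of the two pooled estimates.

\noindent\textbf{Output:} $\widehat\Gamma=(n/B)\sum_lD_lD_l^\top$ and the interval $b^\top\hat\beta\pm t_{B,0.975}(b^\top\widehat\Gamma b/n)^{1/2}$.
\end{mdframed}

\begin{theorem}\label{half}
Under (C1)--(C5), with $B$ fixed, $\sqrt n(\hat\beta-\beta^\ast,D_1,\ldots,D_B)$ converges in distribution to $B+1$ independent $N(0,\Gamma)$ vectors. If $b^\top\Gamma b>0$, then
\[
\frac{\sqrt n\,b^\top(\hat\beta-\beta^\ast)}{(b^\top\widehat\Gamma b)^{1/2}}\Rightarrow t_B ,
\]
and the coverage of $b^\top\beta^\ast$ converges to $95\%$.
\end{theorem}

Half-sampling goes back to \citet{mccarthy}. Using a fixed number of replicates with a $t$ quantile follows \citet{lam} and, for subsamples, \citet{ohlendorff}. The new ingredient is Theorem~\ref{main}, which shows that this device applies although the estimator is not asymptotically linear. The procedure never duplicates a record, which matters because the ordinary bootstrap can fail for matching \citep{ai08}.

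\section{Discussion}\label{disc}
Chained PMM admits inference of the kind that RW established for parametric imputation. Its error is the sum of a linear sampling term and an independent Gaussian term for each imputation. This remains true when the conditional regressions are misspecified and the analysis is uncongenial.

The results have limits. The intervals cover $\beta^\ast$, so they do not correct bias from the imputation models or from stopping after finitely many iterations. Condition (C4) excludes monotone patterns and a single incomplete variable, and we have not treated logistic steps. In particular, we make no claim about the variance estimator of \citet{yu}. The number of iterations is fixed, and our error bounds deteriorate as the angles in (C3) shrink. They may therefore be weak for a chain that has nearly converged. We have not studied finite-sample accuracy.

\appendix
\section{Variance Derivations}

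\subsection{Conventions and smoothness}
By the Cram\'er--Wold device we may take $f_S$ to be a fixed linear combination of the components of $U$, so that every $f_s$ is scalar. A quantity is \emph{negligible} if it is $O(n^{-D})$ for every $D$. We write $A\prec a$ if, for every $\varepsilon>0$, $|A|\le n^\varepsilon a$ outside an event of negligible probability. Such bounds are uniform in the parameters and can be combined over polynomially many parameter values. The variables in Sections~\ref{lineages}--\ref{gauss} have polynomially bounded moments, so for them $\prec$ is equivalent to the same bound in every $L^q$.

Let $\vartheta$ list a deterministic donor coefficient and a deterministic recipient coefficient for every step. Let $\vartheta^\ast$ have both equal to $\theta_s$. The \emph{position} $t$ of a record at step $s$ is $x$ multiplied by the coefficient for its status. Define $Q_s^\vartheta,q_s^\vartheta,\bar q_s^\vartheta,G_s^\vartheta$ by running the population chain with these positions. Let $\cL_s^\vartheta$ be $\cL_s$ with $a_s$ replaced by the position, keeping the functions $f_s,g_s,c_s$ unchanged. A function is \emph{tame} if it is twice continuously differentiable in $(X,t,\vartheta)$, and it and these derivatives are bounded by a polynomial in all its arguments.

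\begin{lemma}\label{smooth}
The following hold uniformly for $\vartheta$ near $\vartheta^\ast$.
\begin{enumerate}
\item[(a)] $Q_s^\vartheta$ has stretched exponential tails, and $Q_s^\vartheta f$ is Lipschitz in $\vartheta$ for every polynomially bounded $f$.
\item[(b)] $\log q_s^\vartheta$ and $\log\bar q_s^\vartheta$ are tame. So are conditional expectations of tame functions given status and position.
\item[(c)] $G_s^\vartheta(\cdot\mid t)$ is locally Lipschitz in $(t,\vartheta)$ in total variation with any polynomial weight, with a constant polynomial in $t$. If $|t|\le\log^Cn$ and $|t'-t|\le n^{-1/4}$, then $G_s^\vartheta(\cdot\mid t')\le2G_s^\vartheta(\cdot\mid t)$ up to a measure of negligible mass.
\item[(d)] Every $f_s,g_s,c_s$ is tame, and $Q_s^\vartheta f_s-Q_{s-1}^\vartheta\cL_s^\vartheta=O(|\vartheta-\vartheta^\ast|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction that $Q_s^\vartheta$ is a coordinate projection of a law with density $p(X,u)$, relative to Lebesgue measure in $X$ and a fixed measure in $u$. This law has stretched exponential tails, and the first two derivatives of $\log p$ in $(X,\vartheta)$ are polynomially bounded. For $s=0$, let $u$ hold the rest of $O$ and the fill values, and use (C1).

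Assume the claim for $s-1$ and restrict to donors; recipients are treated alike. Replace the component of $X$ along $v_s$ by the position $t$, and call the other coordinates $u'$. The density $\tilde p(t,u')$ has the same properties. Integrating the bound on $\partial_t\log\tilde p$ from a bounded set of positive mass gives $q_s^\vartheta(t)\ge\exp\{-C(1+|t|)^C\}$. The same bound gives $\tilde p(t,u')\le C(1+|t|+|u'|)^C\int\tilde p(t',u')\,dt'$. Hence, for some $c'>0$,
\[
P(|u'|>b\mid t)\le C\exp\{C(1+|t|)^C-b^{c'}\}.
\]
Conditional moments thus grow polynomially in $t$, and we may differentiate under the integral. This proves (b). It also proves (c), since $\log(\tilde p/q_s^\vartheta)$ has polynomially bounded derivatives. After the step, a recipient has density $p(X,u)\tilde p(t,u')/q_s^\vartheta(t)$, with $t$ its own position. This closes the induction and gives (a).

Tameness in (d) follows backward from (b), (C2), and (C5). The difference in (d) equals $\iint A^\vartheta(t,y)\,G_s^\vartheta(dy\mid t)\,dt$, where
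\[
A^\vartheta(t,y)=\bar q_s^\vartheta(t)\,E^\vartheta_{s-1}\{\epsilon_s(Z,t,y)\mid\delta=0,\ t\}-q_s^\vartheta(t)\,c_s(t,y).
\]
Since $\int A^\vartheta(t,y)\,G_s(dy\mid t)=0$, we may replace $G_s^\vartheta$ by $G_s^\vartheta-G_s$. Both this difference and $A^\vartheta$ vanish at $\vartheta^\ast$, so (b) and (c) give the bound.
\end{proof}

\subsection{Donor lineages}\label{lineages}
\paragraph{Inputs.}
Number the initial fills as steps $1-R,\ldots,0$. We attach all randomness in the donor choices to the records. At a matching step, recipient $i$ has a rank $k_i$, uniform on $\{1,\ldots,k\}$, and takes its $k_i$th nearest donor. At a fill step, each record has a uniform label in $[0,1]$ and a uniform random permutation $\pi_i$ of $2^n$ equal subintervals, acting by translation. The distance from $i$ to $j$ is $\pi_i(\text{label of }j)$, and $k_i=1$. This gives independent uniform draws unless two labels share a subinterval, which has negligible probability.

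An \emph{input} $\omega$ is an observed record with these marks, and $P$ denotes its law. Until Section~\ref{final}, the inputs form a Poisson process $\eta$ with intensity $nP$, and $\vartheta$ is a fixed point of $\Theta_n=\{|\vartheta-\vartheta^\ast|_\infty\le n^{-1/3}\}$. We use Mecke's formula for sums over tuples $A$ of distinct records:
\[
E\sum_A\cH(A,\eta\setminus A)=n^{|A|}\int E\,\cH(A,\eta)\,P^{|A|}(dA).
\]

\paragraph{Range and lineages.}
Fix a constant $K\ge1$. At a matching step, call $t$ \emph{central} if $q_s(t)\ge n^{-2/3}/K$, and put $\ell_s(t)=\log^2n/\{nq_s(t)\}$. A position $t'$ is in the \emph{range} of $t$ if $t$ is central and $|t'-t|\le K\ell_s(t)$. At a fill step, a donor is in range of a recipient if their distance is at most $K\log^2n/n$.

A \emph{lineage} of level $-R$ is an input with $|O|\le K(\log n)^{2/c}$. It is its own root and state. A lineage of level $s$ is either a donor lineage of level $s-1$, or a pair $(\lr,\ld)$ of recipient and donor lineages of level $s-1$ that have no common record and have $\ld$ in range of $\lr$. The pair has the root of $\lr$, and its state is that of $\lr$ with $y$ copied from $\ld$. Thus a lineage is a tree of bounded size describing a possible history of its root. Its edges from any one step are disjoint. We take $K=1$ unless stated otherwise, and write $\nu_s$ for the intensity measure of level-$s$ lineages.

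States of lineages are bounded by a power of $\log n$. By Lemma~\ref{smooth}(b), $q_s^\vartheta/q_s$ and $\bar q_s^\vartheta/\bar q_s$ are $1+O_\prec(n^{-1/3})$ at their positions. These densities are also constant up to such a factor on each range interval.

Define a multigraph $\cG(\eta)$ on the records. Two records are joined by an edge of \emph{color} $s$ if they are roots of level-$(s-1)$ lineages, one of which is in range of the other with $K=3$. Adding records only adds edges. We sometimes include two versions of the last step under consideration, with different coefficients, and give them different colors.

\paragraph{The truncated chain.}
Start with the lineages of level $-R$. At each step, a recipient with lineage $\lr$ chooses among the remaining donors by its rank. If it chooses $\ld$ and $(\lr,\ld)$ is a lineage, it continues. Otherwise, or if there is a tie, it is dropped. Lineages produced in this way are \emph{realized}. By induction, deleting a record affects record $i$ through step $s$ only if a walk of increasing colors, all at most $s$, leads from it to $i$.

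\begin{lemma}\label{sparse}
Fix $K$. Up to negligible mass, the state marginal of $\nu_s$ is at most $(\log n)^CnQ_s^\vartheta$. Let $\Upsilon$ be one plus the largest of the degree of a record, the number of lineages containing a record, and the number of lineages having a given position in range. Then $\Upsilon\prec1$. This remains true if the intensity is multiplied by a constant and boundedly many fixed inputs are added.
\end{lemma}

\begin{proof}
Assume the first claim at level $s-1$. By Lemma~\ref{smooth}(c), the values of donor lineages in range of $t$ have intensity at most $(\log n)^CG_s^\vartheta(dy\mid t)$, up to negligible mass. At a fill step the same holds with the law of the observed values, because labels are independent. This proves the first claim at level $s$. With (C2), it also shows that each range interval has $\nu_{s-1}$-mass $b\prec1$.

The probability that an interval holds $j$ pairwise disjoint lineages is at most $b^j/j!$. Polynomially many slightly longer intervals cover all range intervals. Hence a maximal disjoint family has size $\prec1$ in every interval, and each fixed input adds at most one to this size. Every lineage in the interval meets such a family. If each record lies in $\prec1$ lineages of level $s-1$, each interval therefore holds $\prec1$ of them, and each record lies in $\prec1$ lineages of level $s$. At a fill step, use instead that the number of records in range of a given record, in either direction, is Poisson with mean $O(\log^2n)$.
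\end{proof}

\paragraph{Concentration.}
Below, $L$ is a constant that may be increased finitely many times. Write $D_\omega F=F(\eta+\omega)-F(\eta)$. For fixed $\omega'$, with $\Upsilon$ and graph distance computed in $\eta+\omega+\omega'$,
\begin{equation}\label{link}
n\int\Upsilon^C\,\mathbf 1\{\operatorname{dist}(\omega,\omega')\le L\}\,P(d\omega)\prec1 .
\end{equation}
Indeed, the left side is the conditional mean of a sum over an independent copy $\eta'$, and that sum is bounded by a power of $\Upsilon(\eta+\eta'+\omega')$. We also use, for $q\ge2$,
\begin{equation}\label{rosenthal}
\|F-EF\|_q\le C_q\Bigl\|\,n\!\int|D_\omega F|^2P(d\omega)\Bigr\|_{q/2}^{1/2}+C_q\Bigl\{n\!\int E|D_\omega F|^qP(d\omega)\Bigr\}^{1/q}.
\end{equation}
This follows from the representation of $F-EF$ as a compensated Poisson integral of the predictable projection of $D_\omega F$ \citep{lp11}, by the Burkholder--Rosenthal and dual Doob inequalities.

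Call $F=\sum_{i\in\eta}F_i$ a \emph{local sum} if $|F_i|\le(\Upsilon\log n)^C$ and adding $\omega$ changes $F_i$ only when $\omega$ is within distance $L$ of $i$. Then $D_\omega F\prec1$, and $D_\omega D_{\omega'}F=0$ unless $\omega$ and $\omega'$ are within distance $2L$.

\begin{lemma}\label{conc}
A local sum satisfies $F-EF\prec n^{1/4}+(E\,\#\{i:F_i\ne0\})^{1/2}$.
\end{lemma}

\begin{proof}
Let $F'=n\int(D_\omega F)^2P(d\omega)$. By \eqref{link}, $D_{\omega'}F'\prec1$, so \eqref{rosenthal} gives $F'-EF'\prec n^{1/2}$. If $D_\omega F\ne0$, a record near $\omega$ has a nonzero summand in $\eta$ or in $\eta+\omega$. Mecke's formula and the argument for \eqref{link} give $EF'\prec1+E\,\#\{i:F_i\ne0\}$. Apply \eqref{rosenthal} to $F$.
\end{proof}

\paragraph{Short cycles.}
A simple cycle, possibly of length two, is \emph{mixed} if it uses more than one color. A set of records is \emph{clean} if no mixed cycle of length at most $L$ passes within distance $L$ of it. With one version of each step, put $\alpha=1$. With two versions of the last step, compare the $X$-parts of their donor coefficients and those of their recipient coefficients. Let $\alpha$ be the smaller of the two absolute sines of the angles between them.

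\begin{lemma}\label{cycles}
The expected number of records that are not clean is $\prec1/\alpha$.
\end{lemma}

\begin{proof}
Take a short mixed cycle, the lineages that witness its edges, and all edges of those lineages. Order these edges by step. Let $e=(i,i')$ be the first edge that creates a mixed cycle, and let $\mathcal D$ be the component of the earlier edges containing $i$ and $i'$. It contains the witnesses of its own edges and of $e$. There are boundedly many types of diagram $(\mathcal D,e)$. By Lemma~\ref{sparse}, it suffices to bound the expected number of each type.

If $e$ comes from a fill step, so do all edges of $\mathcal D$. The constraint for $e$ concerns a new value of a permutation, and has conditional probability $\prec1/n$. There are $\prec n$ copies of $\mathcal D$, so the bound follows.

Otherwise, consider the blocks of $\mathcal D$, that is, its bridges and maximal two-connected subgraphs. Any two edges of a block lie on a common cycle, so each block has one color. On the way from $i$ to $i'$, let $\mathcal B$ be the first block whose color differs from that of $e$, and let $j$ be the record at which it is entered. Move $X_j$ at unit speed, orthogonally to the coefficient that $j$ uses in the color of $\mathcal B$. If that is a fill color, move it along the coefficient it uses for $e$. Keep the rest of $\mathcal B$, and everything beyond it, fixed.

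Extend this motion through the tree of blocks. In each new block of a matching color, one record already has a velocity. Move the others along their own coefficients so that all positions in that color shift equally. In a new fill block, leave the others fixed. The velocities are bounded and depend only on the type. The motion preserves all distances in $\mathcal D$ and all copied values. It fixes $i'$, while by (C3) the position of $i$ in the color of $e$ moves at speed at least a constant times $\alpha$.

Run the motion for time $u_0=(\log n)^{-C}$, with $C$ large. By (C1) and Lemma~\ref{smooth}(b), the joint density changes by at most a factor two, and the constraints of $\mathcal D$ remain valid with a larger $K$. Along any trajectory, the constraint for $e$ holds for a time at most $C\ell(t_{i'})/\alpha$. Averaging over time bounds the expected number of diagrams by $C/(u_0\alpha)$ times the expected sum of $\ell(t_{i'})$ over the relaxed copies of $\mathcal D$. Each lineage lies in $\prec1$ such copies. By Lemma~\ref{sparse}, that sum is
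\[
\prec\int_{|t|\le\log^Cn}\ell(t)\,nq(t)\,dt\prec1,
\]
where $\ell$ and $q$ refer to the step of $e$.
\end{proof}

\subsection{Poisson approximation}
For an edge $e=(\lr,\ld)$, let $I_e$ be the set of donor lineages strictly closer to $\lr$ than $\ld$ is, and let $k_e$ be the rank of $\lr$. Let $N_I(\zeta)$ count the lineages in $I$ that are realized when the truncated chain is run on $\zeta$. Define recursively
\[
J_\la(\zeta)=\prod_{e\in\la}\mathbf 1\{N_{I_e}(\zeta)=k_e-1\},\qquad
p_\la=\prod_{e\in\la}P[\operatorname{Poisson}\{\mu(I_e)\}=k_e-1],\qquad \mu_s=p\,\nu_s ,
\]
where $\mu(I_e)$ uses the level just before the step of $e$. For a clean lineage $\la\subset\zeta$, almost surely,
\begin{equation}\label{cavity}
\la\text{ is realized in }\zeta\quad\Longleftrightarrow\quad J_\la(\zeta\setminus\la)=1 .
\end{equation}
To see this, take the edges in order, and suppose both lineages forming $e$ are realized. If deleting $\la$ changed $N_{I_e}$, a third record with a lineage in $I_e$ would belong to $\la$ or be joined to it by earlier colors. That record is also joined to the recipient of $e$ in the color of $e$. Since edges of $\la$ with a common color are disjoint, this gives a mixed cycle.

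The next lemma lets us replace counts by Poisson variables inside expectations. Let $A$ range over tuples of distinct records of fixed length, and put $\zeta=\eta\setminus A$. Suppose $A$ determines boundedly many \emph{windows}. A window of step $s$ is a set of level-$(s-1)$ donor lineages in range, with $K=3$, of an \emph{owner}, which is a lineage made from records of $A$. The roots of any two owners must be joined by a path in $\cG(A)$. For distinct owners of the same step, the path must use another color. Windows use only one version of the last step.

Let $N$ be the vector of counts $N_I(\zeta)$. Let $N^\circ$ be the corresponding counts in Poisson processes with intensities $\mu_{s-1}$, independent across steps and owners, and independent of $\eta$. The \emph{shadow} of a window of step $s$ consists of the roots of its lineages in $\zeta$, and all records that lead to these roots by walks in $\cG(\zeta)$ of increasing colors below $s$. A weight $\cH(A,\zeta,\cdot)$ is \emph{admissible} if it is bounded by $(\Upsilon\log n)^C$ and vanishes unless $A$ has diameter at most $L$ in $\cG(\eta)$. It is \emph{blind} to a set of records if, for clean $A$, deleting boundedly many of them from $\zeta$ does not change it.

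\begin{lemma}\label{poisson}
If $\cH$ is admissible and blind to the shadows, then
\[
E\sum_A\cH(A,\zeta,N)-E\sum_A\cH(A,\zeta,N^\circ)\prec1/\alpha .
\]
\end{lemma}

\begin{proof}
We use the method of \citet{chen} and induct on the latest step $s$ among the windows. Split windows with a common owner into disjoint parts. It suffices to replace the count of one window $I$ of step $s$, since the averaged weight satisfies the same hypotheses. Viewing $\cH$ as a function of this count, solve
\[
\cH(u)-E\,\cH(N_I^\circ)=\mu(I)\psi(u+1)-u\psi(u).
\]
The solution is linear in $\cH$ and satisfies $\sup|\psi|\le C\sup|\cH|$ \citep[Lemma 1.1.1]{bhj}. Write $N_I\psi(N_I)$ as a sum over realized lineages $\la\in I$. Let $j$ be the root of $\la$, and put $\zeta'=\zeta\setminus\la$. By Lemmas~\ref{sparse} and~\ref{cycles}, tuples $(A,\la)$ that are not clean contribute $\prec1/\alpha$ to all sums below.

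For clean tuples, deleting $\la$ leaves $\cH$ unchanged by blindness. It lowers $N_I$ by one and changes no other count. Indeed, if $j$ had a lineage in a window of another step or owner, its edges to the two owners would close a mixed cycle. If the contribution of another record changed, that record would be adjacent to an owner and joined to $j$ by colors below $s$, again closing a mixed cycle. By \eqref{cavity}, we may therefore replace the sum by
\[
\sum_{A,\la}\mathbf 1\{\la\in I\}\,\psi\{N_I(\zeta')+1\}\,J_\la(\zeta'),
\]
with the other arguments of $\psi$ evaluated at $\zeta'$.

Apply the induction hypothesis to the tuple $(A,\la)$ and the windows $I_e$, $e\in\la$, each owned by its recipient. Their shadows lie in the shadow of $I$, so $\cH$ is blind to them. The original counts are blind to them too: a record in such a shadow is joined to $j$ by colors below $s$, so an effect on an original count would close a mixed cycle through $j$. Hence $J_\la$ may be replaced by $p_\la$. At the first step there are no such windows. Mecke's formula now turns the expected sum into $E\sum_A\mu(I)\psi(N_I+1)$, as required.
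\end{proof}

\begin{lemma}\label{compare}
\begin{enumerate}
\item[(a)] The state marginal of $\mu_s$ differs from $nQ_s^\vartheta$ by $\prec n^{1/3}$ in total variation.
\item[(b)] The sum of a polynomially bounded $f$ over realized level-$s$ lineages has mean $nQ_s^\vartheta f+O_\prec(n^{1/3})$ and deviates from its mean by $\prec n^{1/2}$.
\item[(c)] Let $C_0$ be large, and let $\Theta_n^\circ$ be an $n^{-C_0}$-net of $\Theta_n$ of polynomial size. The following holds simultaneously for all $\vartheta\in\Theta_n^\circ$. Consider any untruncated run on the same inputs, with coefficients within $2n^{-C_0}$ of $\vartheta$ and at most $n^{1/3}$ donor choices overridden. For all but $\prec n^{1/3}$ records, it agrees with the truncated chain in their states and in the order of the donors in their range.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The measure $\mu_s$ arises from $\mu_{s-1}$ by matching each recipient to an independent Poisson process of donors with intensity $\mu_{s-1}$. Replace the intensity of recipients, and then that of donors, by $nQ_{s-1}^\vartheta$. By induction this costs $\prec n^{1/3}$, since each donor is in range of recipient mass $\prec1$. Noncentral recipients have mass $\prec n^{1/3}$ by (C2). A central recipient has fewer than $k$ donors in range with negligible probability. By Lemma~\ref{smooth}(c), its copied value has law within $\prec\ell_s(t)$ of $G_s^\vartheta(\cdot\mid t)$, and these errors integrate to $\prec1$. At a fill step the last error is absent.

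(b) Combine \eqref{cavity}, Lemma~\ref{poisson}, part (a), and Lemma~\ref{conc}.

(c) Taking $f=1$ in (b), the expected number of dropped records is $\prec n^{1/3}$. By Lemma~\ref{conc}, so is their actual number. Say a recipient has a near tie at a matching step if two donors within its range for $K=3$ have distances differing by at most $n^{1-C_0}$. Conditioning on everything except $X$ of one donor's root bounds the expected number of near ties by $n^{C-C_0}$, with $C$ independent of $C_0$. For large $C_0$, Lemma~\ref{conc} bounds their number by $\prec n^{1/4}$. These bounds hold over the whole net.

A new disagreement requires a dropped record, an override, a near tie, or a donor that already disagrees and lies near the recipient in one of the two runs. By Lemma~\ref{sparse}, each such donor affects $\prec1$ recipients. Induct over the steps.
\end{proof}

\subsection{Variance of the matching error}
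Fix a matching step $s$ and the earlier coefficients. Let $h$ denote the pair of coefficients at step $s$, and omit the subscript $s$ from $\epsilon_s$ and $c_s$. In the truncated chain put
\begin{equation}\label{T}
T_h=\sum_{\text{realized }(\lr,\ld)}\epsilon(\lr,y_\ld)-\sum_{\text{realized donors }\ld}c(t_\ld,y_\ld),
\end{equation}
where $\epsilon(\lr,y)$ uses the state and position of $\lr$. Apart from dropped recipients, this is the sum of $f_s$ after the step minus the sum of $\cL_s^\vartheta$ before it. Lemmas~\ref{smooth}(d) and~\ref{compare}(b) give $ET_h\prec n^{1/3}$. Put $\varsigma^2=E_s\{(1-\delta)\epsilon^2\}+E_{s-1}(\delta c^2)/(2k)$.

\begin{lemma}\label{cov}
$\Var T_h=n\varsigma^2+O_\prec(n^{5/6})$. For two versions, $\Cov(T_h,T_{h'})\prec n^{5/6}+1/\alpha$.
\end{lemma}

\begin{proof}
For a donor lineage $\ld$ and a configuration $\zeta$ disjoint from it, define
\[
e_\ld(\zeta)=\sum_\lr\mathbf 1\{N_{I_{(\lr,\ld)}}(\zeta)=k_\lr-1\}\,\epsilon(\lr,y_\ld)-c(t_\ld,y_\ld).
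\]
The sum is over recipient lineages realized in $\zeta$ that have $\ld$ in range. Let $j$ be the root of $\ld$. The \emph{matching side} of $j$ consists of the records reached by short paths from $j$ whose first edge has color $s$, in version $h$. The \emph{other side} is defined using all other first colors. If $j$ is clean, the two sides are disjoint. The term $e_\ld$ depends only on the matching side, and $J_\ld$ only on the other side.

Let $T^\circ=\sum_{\ld\subset\eta}(J_\ld e_\ld)(\eta\setminus\ld)$. Its terms agree with those of $T_h$ at clean records, so Lemmas~\ref{conc} and~\ref{cycles} give $T_h-T^\circ\prec n^{1/4}$. We use two averaging rules, for tuples $A$ that contain $\ld$.

\emph{Rule 1.} If $\cH$ is admissible and blind to the matching side, then $E\sum_A\cH e_\ld\prec n^{2/3}+1/\alpha$.

To prove this, add $\lr$ to the tuple. On clean tuples, deleting $\lr$ changes neither $\cH$ nor the count in $I_{(\lr,\ld)}$. Apply \eqref{cavity} and Lemma~\ref{poisson} to this window, with owner $\ld$, and to the windows of $\lr$. This replaces $e_\ld$ by its mean $\bar e_\ld$ when the other lineages form a Poisson process with intensity $\mu_{s-1}$. By Lemmas~\ref{sparse} and~\ref{compare}(a), replacing that intensity by $nQ_{s-1}^\vartheta$ costs $\prec n^{1/3}$ after integration against $\nu_{s-1}(d\ld)$. So does ignoring donors with $q_s(t_\ld)<2n^{-2/3}$.

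For the remaining donors, densities and conditional moments are constant on the range up to errors $\prec n^{-1/3}$. With constant densities, the recipient positions for which $\ld$ is among the $k$ nearest donors form an interval of length $\gamma/(2nq_s)$, where $\gamma\sim\operatorname{Gamma}(2k,1)$. Given $\gamma$, the number of recipients choosing $\ld$ is Poisson with mean $\rho_s\gamma/(2k)$. The definition of $c$ then gives $\bar e_\ld\prec n^{-1/3}$, which proves Rule 1.

The same calculation with two recipients gives a second moment. Since $E\{\gamma/(2k)\}^2=1+1/(2k)$, the mean of $e_\ld^2$ in the constant-density model is $\rho_sE\{\epsilon(Z,t_\ld,y_\ld)^2\mid\delta=0,\ a_s=t_\ld\}+c(t_\ld,y_\ld)^2/(2k)$. Applying Lemma~\ref{poisson} also to the windows of $\ld$ yields
\begin{equation}\label{second}
E\sum_\ld J_\ld e_\ld^2=n\varsigma^2+O_\prec(n^{2/3}).
\end{equation}

\emph{Rule 2.} Suppose $\cH$ is admissible and blind to the other side. Suppose it is a linear combination of $c(t_\ld,y_\ld)$ and terms $\epsilon(\lr,y_\ld)$ with $\ld$ in range of $\lr$, whose coefficients depend on $\ld$ only through $t_\ld$. For each fixed $t_\ld$, let the absolute coefficients, summed also over the rest of $A$, be $\prec1$. Then $E\sum_AJ_\ld\cH\prec n^{2/3}$, when only one version is present.

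Indeed, Lemma~\ref{poisson} replaces $J_\ld$ by $p_\ld$, and Lemma~\ref{compare}(a) replaces $\mu_{s-1}$ by $nQ_{s-1}^\vartheta$. By Lemma~\ref{smooth}(c), each term has integral $\prec n^{-1/3}$ against $G_s^\vartheta(dy_\ld\mid t_\ld)$.

Now let $T'$ be $T_h$ or $T_{h'}$, and put $\bar T(\eta)=\int(J_\ld e_\ld)(\eta)\,\nu_{s-1}(d\ld)$. With $\zeta=\eta\setminus\ld$, Mecke's formula gives
\begin{equation}\label{split}
\Cov(T^\circ,T')=\Cov(\bar T,T')+E\sum_\ld(J_\ld e_\ld)(\zeta)\{T'(\zeta+\ld)-T'(\zeta)\}.
\end{equation}
The Poincar\'e inequality $\Var F\le n\int E(D_\omega F)^2P(d\omega)$ and Mecke's formula give
\[
\Var\bar T\le E\sum_{\omega,\ld,\ld'}D_\omega(J_\ld e_\ld)\,D_\omega(J_{\ld'}e_{\ld'}).
\]
Here $\omega,\ld,\ld'$ are disjoint, and both factors are evaluated with all three removed. On clean tuples, $D_\omega(J_\ld e_\ld)=e_\ld D_\omega J_\ld+J_\ld D_\omega e_\ld$, since $\omega$ cannot lie on both sides of $j$. The factor for $\ld'$ vanishes unless $\ld'$ is near $\omega$ without using $\ld$. It therefore depends only on the side of $j$ containing $\omega$. Rule 1 applies to the first term and Rule 2 to the second. Thus $\Var\bar T\prec n^{2/3}$. Since $\Var T'\prec n$, the first term of \eqref{split} is $\prec n^{5/6}$.

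If $T'=T_{h'}$, the increment in \eqref{split} does not involve color $s$ of version $h$. It is blind to the matching side, and Rule 1 finishes the proof of the covariance bound.

If $T'=T_h$, insert $\ld$ in two stages. First let its records take part in all steps, except that $j$ is ignored at step $s$. The resulting increment involves no edge of color $s$ at $j$, so Rule 1 applies to it. Then insert $j$ as a donor at step $s$. For clean realized $\ld$, this adds $e_\ld(\zeta)$ and changes the terms of other donors. The latter change depends only on $t_\ld$ and the matching side, so Rule 2 applies to its product with $e_\ld$. What remains is \eqref{second}.
\end{proof}

\subsection{Normal approximation over perturbed coefficients}\label{gauss}
Put $W_h=T_h/\sqrt n$. The next lemma says that, for all but a negligible set of inputs, a small random perturbation of $h$ makes $W_h$ approximately Gaussian.

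\begin{lemma}\label{quenched}
Let $\pi$ be a deterministic distribution on finitely many pairs $h$ allowed by $\Theta_n$. Suppose two independent draws have $\alpha<n^{-15/16}$ with probability $\prec n^{-1/16}$. There is an absolute constant $c_1>0$ such that, for deterministic $w$ with $|w|\le1$,
\[
\int w(h)e^{\mathrm iW_h}\,\pi(dh)-e^{-\varsigma^2/2}\int w\,d\pi\prec n^{-c_1}.
\]
\end{lemma}

\begin{proof}
We first find the mean, by a second-order Poincar\'e argument in the manner of \citet{lps}. Obtain $\eta_u$ from $\eta$ by keeping each point with probability $u$ and adding an independent Poisson process with intensity $(1-u)nP$. The covariance identity \citep[Theorem 20.2]{lp17} is
\[
\Cov(F,F')=\int_0^1E\Bigl\{n\int D_\omega F(\eta_u)D_\omega F'(\eta)\,P(d\omega)\Bigr\}du .
\]
For $F=F'=W_h$, the expression in braces is a function of a marked Poisson process. By \eqref{link}, adding a point changes it by $\prec1/n$, so its variance is $\prec1/n$. Now take $F=W_h$ and $F'=\exp\{\mathrm it(W_h-EW_h)\}$, and expand $D_\omega F'$ to first order. For $0\le t\le1$, the characteristic function $\chi$ of $W_h-EW_h$ satisfies $\chi'(t)=-t\Var(W_h)\chi(t)+O_\prec(n^{-1/2})$. With Lemma~\ref{cov}, this gives $Ee^{\mathrm iW_h}=e^{-\varsigma^2/2}+O_\prec(n^{-1/6})$.

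It remains to prove concentration of $\Phi=\int we^{\mathrm iW_h}d\pi$. Let $\mathcal K(h,h')=n\int D_\omega W_hD_\omega W_{h'}\,P(d\omega)$. A first-order expansion gives
\begin{equation}\label{gram}
n\int|D_\omega\Phi|^2P(d\omega)\le2\iint|\mathcal K|\,d\pi\,d\pi+O_\prec(1/n).
\end{equation}
By \eqref{link} and \eqref{rosenthal}, $\mathcal K-E\mathcal K\prec n^{-1/2}$.

To bound $E\mathcal K$, take $F=\int u(h)W_h\,\pi(dh)$ with $\int u^2d\pi=1$. Lemma~\ref{cov} gives $\iint\Cov(W_h,W_{h'})^2d\pi\,d\pi\prec n^{-1/16}$, so $\Var F\prec n^{-1/32}$. Let $F_j$ be the components of its Wiener--It\^o expansion. Then
\[
n\int E(D_\omega F)^2dP=\sum_jj\,EF_j^2,\qquad
n^2\iint E(D_\omega D_{\omega'}F)^2dP\,dP=\sum_jj(j-1)EF_j^2,
\]
and both are $\prec1$ by \eqref{link}. Cauchy--Schwarz gives $\sum_jj\,EF_j^2\prec(\Var F)^{1/2}\prec n^{-1/64}$. Hence the positive semidefinite kernel $E\mathcal K$ has operator norm $\prec n^{-1/64}$ on $L^2(\pi)$. Its trace is $\prec1$, so $\iint(E\mathcal K)^2d\pi\,d\pi\prec n^{-1/64}$. Thus \eqref{gram} is $\prec n^{-1/128}$, and \eqref{rosenthal} gives $\Phi-E\Phi\prec n^{-1/256}$.
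\end{proof}

\subsection{Proofs of the main results}\label{final}
Since $P(|\eta|=n)$ is of order $n^{-1/2}$, an event of negligible probability remains so given $|\eta|=n$. The bounds on random quantities in Lemmas~\ref{conc}, \ref{compare}, and~\ref{quenched} therefore hold for the actual sample, with the same centering constants. We consider one run of the algorithm, and write $\hat\vartheta$ for its coefficients.

\paragraph{Expansion.}
For each polynomially bounded $f$,
\begin{equation}\label{rate}
(\hat Q_s-Q_s)f\prec n^{-1/2},\qquad|\hat\theta_s-\theta_s|+|\tilde\theta_s-\theta_s|\prec n^{-1/2}.
\end{equation}
This follows by induction. The first bound at $s-1$ gives the second at $s$. Rounding the coefficients to the net and using Lemmas~\ref{compare}(b,c) and~\ref{smooth}(a) then gives the first at $s$.

Define
\begin{align*}
\Xi_0&=\sqrt n\{\hat Q_0f_0-E(\hat Q_0f_0\mid\text{data})\},\\
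\Xi_s&=\sqrt n\,\lambda_s(\tilde\theta_s-\hat\theta_s)+\sqrt n\bigl(\hat Q_sf_s-\hat Q_{s-1}\cL_s^{\hat\vartheta}\bigr).
\end{align*}
By \eqref{rate}, $\hat\theta_s-\theta_s=\hat Q_{s-1}d_s+o_p(n^{-1/2})$. Since $g_s$ and $c_s$ are tame, Taylor's formula gives
\[
\hat Q_{s-1}\cL_s^{\hat\vartheta}=\hat Q_{s-1}\cL_s+\kappa_s(\hat\theta_s-\theta_s)+\lambda_s(\tilde\theta_s-\hat\theta_s)+o_p(n^{-1/2}).
\]
Hence $\sqrt n\,\hat Q_sf_s=\sqrt n\,\hat Q_{s-1}f_{s-1}+\Xi_s+o_p(1)$. Also $Q_{s-1}f_{s-1}=Q_sf_s=0$, so $E\varphi=0$.

The quantity $E(\hat Q_0f_0\mid\text{data})$ is a $V$-statistic with kernel $f_0\prod_r\delta_{j_r,r}$, where $f_0$ is evaluated at one record filled from records $j_1,\ldots,j_R$, divided by the product of the observed fractions. Its Hoeffding projection is $n^{-1}\sum_i\varphi(O_i)$. Therefore
\begin{equation}\label{expansion}
\sqrt n\,\hat Q_Sf_S=\frac1{\sqrt n}\sum_i\varphi(O_i)+\sum_{s=0}^S\Xi_s+o_p(1).
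\end{equation}
Let $b_s=\sigma_s^2\lambda_sH_s^{-1}\lambda_s^\top+\varsigma^2$, with $\varsigma^2$ computed at step $s$. We will prove that, uniformly over functions $A$ of the data with $|A|\le1$,
\begin{equation}\label{factor}
E\{Ae^{\mathrm i(\Xi_0+\cdots+\Xi_s)}\}=e^{-b_s/2}E\{Ae^{\mathrm i(\Xi_0+\cdots+\Xi_{s-1})}\}+o(1).
\end{equation}
The idea, known as sprinkling, is to resample a few donor choices at step $s-1$. The perturbation of the coefficients must come from a family of polynomial size, so that Lemma~\ref{quenched} can be applied to all members at once.

\paragraph{Choices that turn the next regression.}
Let $m(z)=\delta(x^\top,y)^\top(x^\top,y)$ at step $s$, and put $M=\hat Q_{s-1}m$ and $M^\ast=Q_{s-1}m$. Near $M^\ast$, the coefficient $\hat\theta_s$ is a smooth function of $M$. So is $\tilde\theta_s$, given its standard normal and chi-squared draws. Let $\psi(z)$ be the derivative at $M^\ast$, in direction $m(z)$, of the polar angle of the $X$-part of $\hat\theta_s$. It is a nonzero multiple of
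\[
\delta\,(v_\perp^\top H_s^{-1}x)(y-\theta_s^\top x),
\]
where $v_\perp\neq0$ has $X$-part orthogonal to $v_s$ and other coordinates zero.

Change $Y_{r(s-1)}$ from $y_2$ to $y_1$ in a donor record. The displayed expression changes by $y_1-y_2$ times an affine function of $X$. The slope of that function along $v_\perp$ is $-v_\perp^\top H_s^{-1}v_\perp$ times the coefficient of $Y_{r(s-1)}$, which is nonzero by (C4). In the population chain, give a recipient of step $s-1$ two conditionally independent values. They differ with positive probability, because their law is equivalent to that of the observed values, which is nondegenerate by (C3). Moreover, $X$ has a density given them and the rest of the record. By (C4), there is thus $c_0>0$ such that the two values of $\psi$ differ by at least $c_0$ with positive probability.

For $s>1$, call a recipient of step $s-1$ \emph{eligible} if its rank is one or two and its two nearest donors give values of $\psi$ differing by at least $c_0$. Lemma~\ref{poisson} and the proof of Lemma~\ref{compare}(a), with two donors, show that the expected number of these in the truncated chain is of order $n$. Lemmas~\ref{conc} and~\ref{compare}(c) then give order $n$ eligible records in the actual run, with probability tending to one. For $s=1$, pair the donors of the last fill in sample order, and use the pair containing the chosen donor. The same conclusion follows from the law of large numbers.

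Each eligible record has a \emph{coin}, stating whether it received the value with the higher $\psi$. Given everything else through step $s-1$, the coins are independent and fair.

\paragraph{Groups with equal increments.}
Turning a coin from low to high changes $m(z)$ by an increment of size $\prec1$. Partition the possible sums of $g$ increments into cubes of side $n^{-C_0-2}$. There are at most $n^C$ cubes, with $C$ independent of the fixed integer $g$, and there are of order $n^g$ sets of $g$ eligible records. Put $b=\lceil n^{1/4}\rceil$. For large $g$, some cube contains the sums of more than $g!\,b^g$ sets.

The sunflower lemma \citep{er} says that any family of more than $g!(b-1)^g$ sets of size $g$ contains $b$ sets whose pairwise intersections are all equal. Remove this common intersection. We obtain $b$ disjoint nonempty groups whose summed increments agree, up to $O(n^{-C_0-2})$, with one matrix $\dot M\prec1$. The derivative of the angle at $M^\ast$ in direction $\dot M$ is at least $c_0$. We select the groups without looking at the coins.

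Call a group \emph{active} if all its coins agree. With probability tending to one, the number $b'$ of active groups is at least $2^{-g}b$. Replace the common coin value in each active group by a new fair coin, and take new normal and chi-squared draws at step $s$. This preserves the joint law of the data and the run through step $s$. It changes $\Xi_0+\cdots+\Xi_{s-1}$ by $\prec b/\sqrt n=o(1)$. The new moment matrix is
\[
M_0+\mathsf B\dot M/n+O(n^{-C_0-2}),\qquad\mathsf B\sim\operatorname{Binomial}(b',1/2),
\]
where $M_0$ is its value with all active groups set low.

\paragraph{Conclusion.}
Round $M_0$ and $\dot M$ to a grid of mesh $n^{-C_0-2}$, and compute the coefficients of step $s$ from $M_0+\mathsf B\dot M/n$. Round these and the earlier coefficients to the net, which we take to be a product over steps. Discard the negligible event that they leave $\Theta_n$. The result $h$ has a distribution $\pi$ determined by the rounded matrices, $b'$, and the number of donors. Only polynomially many distributions arise when $|M_0-M^\ast|\le n^{-2/5}$ and $|\dot M|\le n^{1/100}$, as holds with probability tending to one.

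Each of them satisfies the hypothesis of Lemma~\ref{quenched}. Two independent copies of $\mathsf B$ differ by less than $Cn^{1/16}$ with probability $O(n^{-1/16})$, and each unit change turns the donor coefficient by an angle of at least $c_0/(2n)$. The recipient coefficient has Gaussian noise of order $n^{-1/2}$, so its two directions are within $n^{-15/16}$ with probability $O(n^{-7/16})$.

Let $w(h)$ be the value of $\exp\{\mathrm i\sqrt n\lambda_s(\tilde\theta_s-\hat\theta_s)\}$ at $h$. Then $\int w\,d\pi\to\exp(-\sigma_s^2\lambda_sH_s^{-1}\lambda_s^\top/2)$, uniformly over these distributions. Resampling overrides at most $gb\le n^{1/3}$ choices. By Lemma~\ref{compare}(c), the resampled value of $e^{\mathrm i\Xi_s}$ is therefore $w(h)e^{\mathrm iW_h}+o_p(1)$, where $W_h$ is computed from the \emph{original} inputs. Lemma~\ref{quenched} holds simultaneously for all these $\pi$ and all earlier coefficients in the net. Averaging over the resampling gives $e^{-b_s/2}+o_p(1)$, which proves \eqref{factor}.

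Given the data, $\Xi_0$ is a sum of independent centered terms. Lindeberg's theorem and the law of large numbers give it the conditional limit $N[0,E\Var\{f_0(Z^0)\mid O\}]$. Iterating \eqref{factor} and taking the supremum over $A$ yields
\[
E\bigl|E\{e^{\mathrm i(\Xi_0+\cdots+\Xi_S)}\mid\text{data}\}-e^{-\Sigma_k/2}\bigr|\to0 .
\]
This holds for every linear combination of the components of $U$. By (C5) and \eqref{rate}, a consistent root exists and satisfies $\sqrt n(\hat\beta^{(p)}-\beta^\ast)=\tau^{-1}\sqrt n\,\hat Q_SU(\cdot\,;\beta^\ast)+o_p(1)$. Runs are independent given the data. Taking $\xi_n^{(p)}=\sum_s\Xi_s$ in \eqref{expansion} proves Theorem~\ref{main}.\qed

\paragraph{Proof of Corollary~\ref{rr}.}
By Theorem~\ref{main}, $n$ times the between-imputation variance converges in distribution to the sample covariance of $m$ independent $N\{0,\tau^{-1}\Sigma_k(\tau^{-1})^\top\}$ vectors. Multiply its mean by $1+1/m$, add $W$, and subtract $\Gamma$.\qed

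\paragraph{Proof of Theorem~\ref{half}.}
Let $\varepsilon_{li}=\pm1$ indicate the half containing record $i$ in split $l$. Each half is a random sample, so Theorem~\ref{main} gives
\[
\sqrt n\,D_l=\tau^{-1}\Bigl\{\frac1{\sqrt n}\sum_i\varepsilon_{li}\varphi(O_i)+\frac{\bar\xi_{l+}-\bar\xi_{l-}}{\sqrt2}\Bigr\}+o_p(1),
\]
where $\bar\xi_{l\pm}$ average the $m$ imputation errors in each half. Given the data and the splits, these averages and the one for the full sample are independent, with conditional limits $N(0,\Sigma_k/m)$. The sign vectors and the constant vector have inner products $o_p(n)$. Lindeberg's theorem, given the splits, shows that the $B+1$ linear terms converge to independent $N(0,\Delta)$ vectors. Multiplying conditional characteristic functions gives the joint limit, and the $t_B$ limit follows.\qed

\section{Verification of the Conditions}\label{example}
\paragraph{Overlap for general patterns.}
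Suppose $V$ and $Y$ are bounded. Suppose the conditional density of $X$ given the rest of $O$ is within constant factors of one fixed density with Lipschitz logarithm. If $Q_{s-1}$ has this property and $v_s\ne0$, the density of $a_s$ given the other components is within constant factors of a single function of $t$. Hence $\rho_s$ is bounded, and $G_s(\cdot\mid t)$ is within constant factors of the law of the observed values. So $Q_s$ inherits the property, and every $\rho_s$ is bounded.

\paragraph{A Gaussian family.}
Let $(X_1,X_2,Y_1,Y_2)$ be centered normal with unit variances. Let $\Cov(X_1,Y_1)=\Cov(X_2,Y_2)=\Cov(Y_1,Y_2)=\varepsilon$, with the other covariances zero. Independently of these variables, a record is complete, lacks only $Y_1$, or lacks only $Y_2$, each with probability $1/3$. We show that, for fixed $S$ and $k\ge2$, (C1)--(C4) hold for all sufficiently small $\varepsilon>0$.

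Condition (C1) is immediate. Recipients have the same predictor law as complete records, so $\rho_s\le1$. All means and intercepts vanish by symmetry, and we omit the intercept from $x$.

Suppose inductively that $\theta_s=O(\varepsilon)$ and $|v_s|\ge\varepsilon/2$, and normalize $a=\theta_s^\top x/|\theta_s|$. The proof of Lemma~\ref{smooth} applies with $\varepsilon$ and the normalized coefficients as parameters. At $\varepsilon=0$ the chain preserves the standard normal law, whatever those coefficients are. Hence the donor mean of $y$ given $a$ is $O(\varepsilon)$ times a polynomial in $a$, and the donor and recipient laws of $a$ differ by $O(\varepsilon)$ in weighted total variation. Among recipients, the covariance of $a$ and the imputed $y$ therefore equals its donor value $|\theta_s|+O(\varepsilon^2)$, up to $O(\varepsilon^2)$. Their $x$ is normal with covariance $I+O(\varepsilon)$, so $E(x\mid a)$ is linear and
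\[
\Cov(x,\text{imputed }y)=\theta_s+O(\varepsilon^2).
\]

Let $r=r(s)$, let $r'$ be the other variable, and let $\gamma_s$ be the coefficient of $Y_{r'}$. Half the donors are complete, and half had $Y_{r'}$ imputed at step $s-1$. With $\gamma_0=0$, the normal equations give
\[
\gamma_s=(\varepsilon+\gamma_{s-1})/2+O(\varepsilon^2)=(1-2^{-s})\varepsilon+O(\varepsilon^2),\qquad
v_s=\varepsilon e_r-\gamma_s\Cov(X,Y_{r'}\mid\delta=1),
\]
where $e_1,e_2$ are the coordinate vectors. The last covariance is $\varepsilon e_2/2$ for $s=1$ and $\varepsilon e_{r'}+O(\varepsilon^2)$ afterward. Thus $v_s/\varepsilon=e_r-u_s\varepsilon e_{r'}+O(\varepsilon^2)$, with $u_1=1/4$ and $u_s=1-2^{-s}$ for $s\ge2$. This closes the induction. The $u_s$ are distinct, $\gamma_s\ne0$, and the donor covariance of $x$ is $I+O(\varepsilon)$, so (C2)--(C4) hold.

\end{document}
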